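\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Ro}{\mathbb R^n\setminus\{o\}}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\Conv}{\mathrm{Conv}(\mathbb R^n;\mathbb R)}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\oO}{\operatorname{O}}
\newcommand{\oU}{\operatorname{U}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\glob}{\operatorname{glob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\mathrm D^2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\st}{\mathsf t}
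\renewcommand{\d}{\,\mathrm d}

\title{Local Additive Kinematic Formulas\\ for Convex Functions and Transitive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The additive kinematic formula for convex functions of Hug, Mussnig, and Ulivelli concerns radial densities and the group $\SO(n)$. We remove both restrictions. We prove a local formula for arbitrary Borel densities, arbitrary finite convex functions, and every closed subgroup of $\oO(n)$ that is transitive on the sphere. For radial densities, each such group admits a finite formula with kernel $\alpha(\max\{s,t\})$, whose constants are obtained from the kinematic formulas for convex bodies. Transitivity is necessary. The formula contains a correction term that vanishes on support functions and cannot be omitted as soon as the group has more invariant valuations than $\SO(n)$.

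\medskip\noindent
{\bf 2020 AMS subject classification:} 52A22 (26B25, 52A39, 52A41, 52B45)\\
{\bf Keywords:} local kinematic formula, convex function, mixed Monge--Amp\`ere measure, area measure, transitive group
\end{abstract}

\section{Introduction and Statement of Results}

Let $n\ge2$ and let $\Kn$ be the space of convex bodies in $\Rn$. We write $B^n$ for the unit ball, $\kappa_n$ for its volume, and $\omega_n=n\kappa_n$. The mixed volumes $U_j(K)=V(K[j],B^n[n-j])$, $0\le j\le n$, are the \emph{intrinsic volumes} up to normalization, and $U_n=V_n$ is the volume. They satisfy the \emph{additive kinematic formula}
\begin{equation}\label{eq:classical}
\kappa_n\int_{\SO(n)}U_j(K+\vartheta L)\d\vartheta=\sum_{i=0}^j\binom ji U_i(K)U_{j-i}(L)
\end{equation}
for $K,L\in\Kn$. Compact groups always carry their Haar probability measure.

Formula \eqref{eq:classical} has been strengthened in two directions. Schneider localized it to the area measures $S_j(K,\cdot)$ (see \cite[Section 4.4]{Schneider}). Moreover, $\SO(n)$ may be replaced by any \emph{transitive group}, by which we mean a closed subgroup $G\subseteq\oO(n)$ acting transitively on $\sn$. Indeed, Alesker \cite{Alesker00} showed that the space $\Val^G$ of continuous, translation and $G$-invariant valuations on $\Kn$ then has a finite basis $\mu_1,\dots,\mu_p$. Hence, for $\mu\in\Val^G$, there are constants $a^\mu_{kl}$ with
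\begin{equation}\label{eq:classicalG}
\int_G\mu(K+\vartheta L)\d\vartheta=\sum_{k,l=1}^p a^\mu_{kl}\,\mu_k(K)\mu_l(L).
\end{equation}
Bernig and Fu \cite{BF11} determined them for the unitary group. Wannerer \cite{Wannerer} combined the two directions: he proved local formulas for connected transitive groups and computed them in the unitary case.

\medskip

Our subject is the corresponding theory on the space $\Conv$ of convex functions $v\colon\Rn\to\R$. It contains the support function $h_K$ of every $K\in\Kn$. We write $\vartheta w=w\circ\vartheta^{-1}$ and consider the mixed Monge--Amp\`ere measures
$$\MA_j(v;\cdot)=\MA(v[j],h_{B^n}[n-j];\cdot).$$
Hug, Mussnig, and Ulivelli \cite[Theorem 1.4]{HMU} deduced the following result from the Hadwiger theorem on convex functions.

\begin{theorem}[Hug--Mussnig--Ulivelli]\label{thm:HMU}
For $0\le j\le n$, measurable $\alpha\colon[0,\infty)\to[0,\infty)$, and $v,w\in\Conv$,
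\begin{multline*}
\kappa_n\int_{\SO(n)}\int_{\Rn}\alpha(|x|)\d\MA_j(v+\vartheta w;x)\d\vartheta\\
=\sum_{i=0}^j\binom ji\int_{\Rn}\int_{\Rn}\alpha(\max\{|x|,|y|\})\d\MA_{j-i}(w;y)\d\MA_i(v;x).
\end{multline*}
\end{theorem}

Mouamine \cite{Mouamine} later treated the vector-valued densities $\alpha(|x|)x$. Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO} extended a consequence of Theorem~\ref{thm:HMU} for convex bodies from even to general zonal densities. These proofs rest on classification theorems, which tie them to full rotation groups and to densities of a prescribed symmetry. Unitarily invariant valuations on convex functions were studied by Knoerr \cite{KnoerrU}, but we are not aware of kinematic formulas for them.

We extend Theorem~\ref{thm:HMU} in both directions. For the local version we need functional area measures. For smooth $v$, $r>0$, and $0\le k\le n-1$, let $S_k(v,r;\cdot)$ be the measure on $\sn$ with density
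$$\theta\mapsto\binom{n-1}{k}^{-1}\big[\,r\,\Hess v(r\theta)|_{\theta^\perp}\big]_k,$$
where $[\,\cdot\,]_k$ is the $k$th elementary symmetric function of the eigenvalues. For general $v$, smooth approximation defines $S_k(v,r;\cdot)$ for all but countably many $r$. At every $r>0$ there are weak limits $S_k^+(v,r;\cdot)$ from the right and $S_k^-(v,r;\cdot)$ from the left (Lemma~\ref{le:w0}). For $v=h_K$, both are equal to $S_k(K,\cdot)$.

\begin{theorem}\label{thm:local}
Let $G=\oO(n)$, or let $G=\SO(n)$ and $n\ge3$. If $1\le j\le n$ and $f\colon\Rn\times\Rn\to[0,\infty)$ is Borel measurable, then
\begin{align*}
\kappa_n\int_G\int_{\Rn}&f(x,\vartheta^{-1}x)\d\MA_j(v+\vartheta w;x)\d\vartheta\\
&=f(o,o)\sum_{i=0}^j\binom ji\MA_i(v;\{o\})\,\MA_{j-i}(w;\{o\})\\
&\quad+\frac1n\sum_{i=1}^{j}\binom ji\int_{\Ro}\int_{\sn}f(x,|x|\eta)\d S^+_{j-i}(w,|x|;\eta)\d\MA_i(v;x)\\
&\quad+\frac1n\sum_{i=0}^{j-1}\binom ji\int_{\Ro}\int_{\sn}f(|y|\theta,y)\d S^-_{i}(v,|y|;\theta)\d\MA_{j-i}(w;y)
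\end{align*}
for $v,w\in\Conv$.
\end{theorem}

We derive this from Theorem~\ref{thm:localG}, a local formula for every transitive group, including $\SO(2)$, and for all equivariant measures built from minors of the Hessian. In Section~\ref{se:further} we recover the formulas of \cite{HMU} and \cite{Mouamine} from Theorem~\ref{thm:local}.

The next result shows that the shape of Theorem~\ref{thm:HMU} persists for all transitive groups. By a \emph{radial $G$-valuation} we mean a weakly continuous map $\Psi$ from $\Conv$ to the signed Radon measures on $[0,\infty)$ with two properties: $\Psi(\vartheta v+l)=\Psi(v)$ for $\vartheta\in G$ and affine $l$, and $\Psi(\max\{v,w\})+\Psi(\min\{v,w\})=\Psi(v)+\Psi(w)$ whenever $\min\{v,w\}$ is convex.

\begin{theorem}\label{thm:global}
Let $G$ be a transitive group. There are radial $G$-valuations $M_\mu$, depending linearly on $\mu\in\Val^G$, radial $G$-valuations $D_1,\dots,D_{p'}$, and constants $d^\mu_{kl}$ with the following properties.
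\begin{enumerate}
\item[(a)] $M_{U_j}(v)$ is the image of $\MA_j(v;\cdot)$ under $x\mapsto|x|$. For $K\in\Kn$, the measure $M_\mu(h_K)$ is the point mass $\mu(K)$ at $0$, and $D_k(h_K)=0$.
\item[(b)] If $\alpha\colon[0,\infty)\to\R$ is a bounded Borel function with bounded support, then
\begin{align}
\int_G\int\alpha\d M_\mu(v+\vartheta w)\d\vartheta
&=\sum_{k,l=1}^p a^\mu_{kl}\iint\alpha(\max\{s,t\})\d M_{\mu_k}(v;s)\d M_{\mu_l}(w;t)\notag\\
&\quad+\sum_{k,l=1}^{p'}d^\mu_{kl}\iint\alpha(\max\{s,t\})\d D_k(v;s)\d D_l(w;t)\label{eq:global}
\end{align}
for $v,w\in\Conv$, where $a^\mu_{kl}$ are the constants in \eqref{eq:classicalG}.
\item[(c)] Each $D_k$ satisfies a formula with the same kernel, in which the right side is bilinear in $M_{\mu_1},\dots,M_{\mu_p},D_1,\dots,D_{p'}$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:d} expresses the constants $d^\mu_{kl}$ through the kinematic operator for area measures of convex bodies. For $G=\SO(n)$ we have $p'=0$, and \eqref{eq:global} is Theorem~\ref{thm:HMU}. One might therefore expect that \eqref{eq:classicalG} always carries over to functions unchanged. Our last result disproves this, and it shows that the class of groups cannot be enlarged.

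\begin{theorem}\label{thm:sharp}
Let $G\subseteq\oO(n)$ be a closed subgroup.
\begin{enumerate}
\item[(a)] If $G$ is not transitive, then $\int_G\MA(v+\vartheta w;B^n)\d\vartheta$ is not a finite sum of products of a function of $v$ and a function of $w$.
\item[(b)] If $G$ is transitive and $\Val^G$ is not spanned by the intrinsic volumes, then \eqref{eq:global} for $\mu=V_n$ is false without the second sum, whatever constants are used in the first sum.
\end{enumerate}
\end{theorem}

For $G=\oU(2)$ there is exactly one correction term, which we compute in Section~\ref{se:further}.

\section{Preliminaries}

For convex bodies we refer to \cite{Schneider}. Convergence in $\Conv$ is locally uniform convergence, and weak convergence of measures is tested on continuous functions with compact support. A function in $\Conv$ is \emph{smooth} if it belongs to $C^\infty(\Rn)$. Such functions are dense, by mollification. We write $\mathrm d\theta$ and $\mathrm d\eta$ for spherical Lebesgue measure, $I$ for identity matrices, and $q(x)=|x|^2/2$.

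The Monge--Amp\`ere measure is $\MA(v;B)=V_n(\partial v(B))$, where $\partial v$ is the subdifferential. Its polarization $\MA(v_1,\dots,v_n;\cdot)$ is a non-negative Radon measure, depends weakly continuously on $(v_1,\dots,v_n)$, and is unchanged when affine functions are added. Where the functions are of class $C^2$, its density is the mixed discriminant of their Hessians. The map $v\mapsto\MA(v[k],w_1,\dots,w_{n-k};\cdot)$ is a valuation. See \cite[Theorem 4.3 and Proposition 5.3]{CLM}. Since subdifferentials are additive,
\begin{equation}\label{eq:atom}
\MA_j(v;\{o\})=U_j(\partial v(o)).
\end{equation}

Let $\cP$ be the space of polynomials on symmetric $n\times n$ matrices spanned by all minors, including the empty minor $1$. The following fact is known; compare \cite{KnoerrMA}.

\begin{lemma}\label{le:span}
The polynomials $X\mapsto\det(X+Y)$, with $Y$ positive definite, span $\cP$.
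\end{lemma}
\begin{proof}
Let $\mathcal C_k$ be the span of the exterior powers $\wedge^kX$ of symmetric matrices. It is already spanned by the $\wedge^kY^{-1}$ with $Y$ positive definite, since these $Y^{-1}$ fill an open set. The trace form is positive definite on $\mathcal C_k$, so every $k$-minor equals $\tr(C\wedge^kX)$ for some $C\in\mathcal C_k$. Now use $\det(X+tY)=\det Y\sum_kt^{n-k}\tr\big((\wedge^kY^{-1})(\wedge^kX)\big)$.
\end{proof}

Let $x\mapsto R_x\in\cP$ be continuous on $\Ro$. By Lemma~\ref{le:span}, the map $v\mapsto R_x(\Hess v(x))\d x$ extends from smooth functions to a weakly continuous valuation $\Theta$ on $\Conv$. Its values are signed Radon measures on $\Ro$, and it is unchanged when affine functions are added. We call $\Theta$ a \emph{minor measure}. All minors of a positive semidefinite $X$ are bounded in absolute value by $\det(I+X)$. Hence $|\Theta(v)|\le C\,\MA(v+q;\cdot)$ locally, with $C$ independent of $v$. The portmanteau theorem, applied to $\MA(v_k+q;\cdot)$ and $C\,\MA(v_k+q;\cdot)+\Theta(v_k)$, gives the next statement.

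\begin{lemma}\label{le:port}
Let $v_k\to v$ and let $\varphi$ be a bounded Borel function with compact support in $\Ro$. If $\varphi$ is continuous $\MA(v+q;\cdot)$-almost everywhere, then $\int\varphi\d\Theta(v_k)\to\int\varphi\d\Theta(v)$ for every minor measure $\Theta$.
\end{lemma}

We call $r>0$ \emph{regular} for $v$ if $\MA(v+q;r\sn)=0$, and \emph{singular} otherwise. There are at most countably many singular radii, and smooth functions have none.

For $h\in C^\infty(\sn)$, extended $1$-homogeneously, let $A_h(\theta)=\Hess h(\theta)|_{\theta^\perp}$. If $A_h$ is positive definite, then $h$ is a support function. In particular, $h+c$ is a support function for large constants $c$. Volume extends to the polynomial $V_n(h)=\frac1n\int h\det A_h\d\theta$, whose derivative in direction $\varphi$ is $\int\varphi\det A_h\d\theta$.

With a smooth $v$ and $r>0$ we associate the functions
$$h_r(\theta)=\frac{v(r\theta)-v(o)}r,\qquad \gamma_r(\theta)=r\,\partial_rh_r(\theta)=\langle\nabla v(r\theta),\theta\rangle-h_r(\theta)$$
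on $\sn$. By convexity $\gamma_r\ge0$, and
\begin{equation}\label{eq:polar}
\nabla v(r\theta)=\nabla h_r(\theta)+\gamma_r(\theta)\theta,\qquad r\,\Hess v(r\theta)|_{\theta^\perp}=A_{h_r}(\theta)+\gamma_r(\theta)I.
\end{equation}

\begin{lemma}\label{le:ball}
If $v$ is smooth and $h_L\in C^\infty(\sn)$, then
$$\MA(v+h_L;rB^n)=V_n(h_r+h_L)+\int_\sn\int_0^{\gamma_r}\det(A_{h_r}+A_{h_L}+tI)\d t\d\theta$$
for $r>0$.
\end{lemma}
\begin{proof}
For smooth $F\colon\sn\to\Rn$ put $W(F)=\frac1n\int\det(F,\partial_1F,\dots,\partial_{n-1}F)\d\theta$, with derivatives in an oriented orthonormal frame. By Stokes' theorem, $W(F)$ is the integral over $B^n$ of the Jacobian of any smooth extension of $F$, and
$$\frac{\mathrm d}{\mathrm dt}W(F_t)=\int_\sn\det(\partial_tF_t,\partial_1F_t,\dots,\partial_{n-1}F_t)\d\theta$$
for smooth families. Take $F_t=\nabla(h_r+h_L)+t\gamma_r\theta$. Then $W(F_0)=V_n(h_r+h_L)$, and the last integrand is $\gamma_r\det(A_{h_r}+A_{h_L}+t\gamma_rI)$. Finally, $W(F_1)=\MA(v+h_L;rB^n)$. This follows from \eqref{eq:polar} by mollifying $v+h_L$, which is of class $C^\infty$ near $r\sn$.
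\end{proof}

\section{Area Measures of Convex Functions}

In Sections 3--5, $G$ is a transitive group and $H$ is the stabilizer of $e_n$. For $\theta\in\sn$ we choose $\vartheta_\theta\in G$ with $\vartheta_\theta e_n=\theta$. Locally this can be done smoothly.

The \emph{weight} of a minor is the number $m\in\{0,1,2\}$ of occurrences of $n$ among its row and column indices. Multiplying the last row and the last column by $t$ multiplies the minor by $t^m$. This gives a direct decomposition $\cP=\cP_0\oplus\cP_1\oplus\cP_2$, which is preserved under conjugation by $H$. We denote the $H$-invariant subspaces by $\cP^H$ and $\cP_m^H$, and put $\cA=\cP_0^H$. Elements of $\cP_0$ are functions of the upper left $(n-1)\times(n-1)$ block $A$ of $X$.

For $P\in\cP^H$ and smooth $v$, let
$$P[v](r\theta)=P\big(\vartheta_\theta^{-1}\,r\Hess v(r\theta)\,\vartheta_\theta\big),\qquad \mathrm d\Phi_P(v;r\theta)=P[v](r\theta)\d\theta\,\frac{\mathrm dr}r .$$
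This defines a $G$-equivariant minor measure $\Phi_P$. With $\Pi=\operatorname{diag}(1,\dots,1,0)$, the basic examples are
$$s_k(X)=\binom{n-1}k^{-1}[A]_k\in\cP_0^H,\qquad m_j(X)=\det(X[j],\Pi[n-j])\in\cP_2^H$$
for $0\le k\le n-1$ and $1\le j\le n$. Note that $\Phi_{m_j}(v;\cdot)=\MA_j(v;\cdot)$ on $\Ro$.

The polynomials $E_0(X)=\det(I+A)$ and $E_2(X)=\det(X+\Pi)$ are the sums of all principal minors of weight $0$ and $2$, respectively. If $X$ is positive semidefinite, then so is $\wedge^kX$, and therefore
\begin{equation}\label{eq:CS}
|P(X)|\le C\,E_0(X)^{1-m/2}E_2(X)^{m/2}\qquad\text{for }P\in\cP_m.
\end{equation}

In the estimates below, $R>0$ is fixed, and constants $C$ depend on $v$ only through a bound $\ell$ for its Lipschitz constant on $2RB^n$. In particular, they are uniform along convergent sequences.

\begin{lemma}\label{le:bounds}
For smooth $v$, each of the quantities
$$\sup_{0<r\le R}\int_\sn E_0[v](r\theta)\d\theta,\qquad\int_0^R\!\!\int_\sn\gamma_rE_0[v]\d\theta\,\frac{\mathrm dr}r,\qquad\int_0^R\!\!\int_\sn E_2[v]\d\theta\,\frac{\mathrm dr}r$$
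is at most $C$.
\end{lemma}
\begin{proof}
For $r\le R$ we have $|h_r|\le\ell$ and $0\le\gamma_r\le2\ell$. With $c=1+2\ell$, equation \eqref{eq:polar} gives $0<I+A_{h_r}+\gamma_rI\le A_{h_r+c}$. Hence $h_r+c$ is the support function of a body $K_r\subseteq(\ell+c)B^n$, and $E_0[v]\le\det A_{h_r+c}$. The first integral is thus at most the surface area of $K_r$. The second is at most $\int_0^R\partial_rV_n(K_r)\d r\le V_n(K_R)$. The third is at most $\MA(v+h_{B^n};RB^n)\le\kappa_n(\ell+1)^n$.
\end{proof}

We compare different spheres by Stokes' theorem, much as in the construction of Demailly's boundary measures \cite{Demailly}. Call a smooth differential form on $\sn\times\Rn$, with points $(\theta,y)$, \emph{admissible} if it is invariant under translations in $y$. For a local orthonormal frame $u_1(\theta),\dots,u_{n-1}(\theta),u_n(\theta)=\theta$, put
$$\xi_b=\langle u_b,\mathrm d\theta\rangle\quad(b<n),\qquad\sigma_a=\langle u_a,\mathrm dy\rangle\quad(a\le n).$$
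Admissible forms are locally combinations of products $\sigma_J\wedge\xi_{J'}$ with coefficients depending only on $\theta$. The exterior derivative preserves admissibility and the degree in $\mathrm dy$.

For smooth $v$, let $F(r\theta)=F_r(\theta)=(\theta,\nabla v(r\theta))$ and let $X$ be the matrix of $r\Hess v(r\theta)$ in the frame. Then
$$F^*\sigma_a=\sum_{b<n}X_{ab}\,\xi_b+X_{an}\frac{\mathrm dr}r,\qquad F_r^*\sigma_n=\mathrm d\gamma_r,$$
where the second identity follows from \eqref{eq:polar}. Thus the products $\sigma_J\wedge\xi_{J'}$ pull back to minors of $X$ with row set $J$. In degree $n-1$, pulled back by $F_r$, the column $n$ does not occur. In degree $n$, pulled back by $F$, it does.

Let $Q\in\cA$ and $\varphi\in C^\infty(\sn)$. By a partition of unity, there is an admissible $(n-1)$-form, independent of $v$, whose pullback by $F_r$ is $\varphi\,Q[v]\d\theta$. Stokes' theorem yields
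\begin{equation}\label{eq:stokes}
r\,\partial_r\int_\sn\varphi\,Q[v]\d\theta=\int_\sn\big(R_1(\theta,X)+R_2(\theta,X)\big)\d\theta,
\end{equation}
where $R_m$ is a combination of minors of weight $m$ whose coefficients are smooth in $\theta$ and independent of $v$ and $r$.

\begin{lemma}\label{le:w0}
For $Q\in\cA$ and $v\in\Conv$ there are unique signed measures $S^\pm_Q(v,r;\cdot)$ on $\sn$, $r>0$, with the following properties.
\begin{enumerate}
\item[(a)] $\mathrm d\Phi_Q(v;r\theta)=\mathrm dS_Q^\pm(v,r;\theta)\d r/r$, and $\|S^\pm_Q(v,r)\|\le C$ for $r\le R$, where $\|\cdot\|$ is the total variation.
\item[(b)] Both $S^+_Q(v,s)$ and $S^-_Q(v,s)$ tend weakly to $S_Q^\pm(v,r)$ as $s\to r^\pm$.
\item[(c)] If $r$ is regular for $v$ and $v_k\to v$, then $S_Q^\pm(v_k,r)\to S^+_Q(v,r)=S^-_Q(v,r)$ weakly.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\varphi\in C^\infty(\sn)$ and let $\Theta$ be the minor measure $(R_1+R_2)\d\theta\d r/r$. Choose $\chi\in C_c((0,\infty))$ with $\int\chi(s)\d s/s=1$ and put $\bar\chi(t)=\int_t^\infty\chi(s)\d s/s$. For arbitrary $v$, define
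$$g^+(v,r)=\int\chi(|x|)\varphi\Big(\frac x{|x|}\Big)\d\Phi_Q(v;x)+\int\big(\mathbf 1_{\{|x|\le r\}}-\bar\chi(|x|)\big)\d\Theta(v;x),$$
and define $g^-$ in the same way with $|x|<r$. Both integrands have compact support in $\Ro$. For smooth $v$, equation \eqref{eq:stokes} shows that $g^\pm(v,r)=\int\varphi\,Q[v]\d\theta$.

The functions $g^\pm$ have the one-sided limits required in (b), and they satisfy (c) by Lemma~\ref{le:port}. For smooth $v$ they are linear in $\varphi$, and they are bounded by $C\max|\varphi|$ by \eqref{eq:CS} and Lemma~\ref{le:bounds}. These two properties pass to general $v$, first at regular radii and then at all radii. The Riesz representation theorem gives the measures, and the uniform bound extends (b) and (c) to continuous test functions. The identity in (a) follows from the smooth case by dominated convergence. Uniqueness follows from (a) and (b).
\end{proof}

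The non-negative measures $S_k^\pm=S^\pm_{s_k}$ are those of the introduction. For weight $1$, a weaker statement is sufficient.

\begin{lemma}\label{le:w1}
For $P\in\cP_1^H$ and $v\in\Conv$ there is a measurable family of signed measures $S_P(v,r;\cdot)$ on $\sn$ such that
$$\mathrm d\Phi_P(v;r\theta)=\mathrm dS_P(v,r;\theta)\,\frac{\mathrm dr}r\qquad\text{and}\qquad\int_0^R\|S_P(v,r)\|^2\,\frac{\mathrm dr}r\le C.$$
\end{lemma}
\begin{proof}
Let $\varphi$ be continuous with compact support in $\{0<|x|<R\}$. For smooth $v$, we obtain from \eqref{eq:CS}, the Cauchy--Schwarz inequality, and Lemma~\ref{le:bounds} that
$$\Big|\int\varphi\d\Phi_P(v)\Big|^2\le C\int\varphi^2\d\Phi_{E_0}(v)\le C\int_0^R\max_\theta\varphi(r\theta)^2\,\frac{\mathrm dr}r.$$
By continuity this holds for all $v$. Hence the image of $|\Phi_P(v)|$ under $x\mapsto|x|$ has a density of norm at most $C$ in $L^2((0,R),\mathrm dr/r)$. Disintegration completes the proof.
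\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

We first prove the local formula for an arbitrary transitive group. Fix a basis $(P_a)$ of $\cP^H$ in which every element has a definite weight. A minor of $X+Y$ is a sum of signed products of minors of $X$ and of $Y$, and weights add. Hence, for $P\in\cP^H$,
\begin{equation}\label{eq:cab}
\int_HP(X+\rho Y\rho^{-1})\d\rho=\sum_{a,b}c_{ab}P_a(X)P_b(Y),
\end{equation}
where only pairs of total weight at most $2$ occur. Write $S_a=S_{P_a}$ for weight $1$, and $S_a^\pm=S_{P_a}^\pm$ and $S_a=S_a^+$ for weight $0$. If both weights are at most $1$, put
$$J_{ab}(f;v,w)=\int_0^\infty\!\!\iint f(r\theta,r\eta)\d S_a(v,r;\theta)\d S_b(w,r;\eta)\,\frac{\mathrm dr}r.$$
For the weights $(2,0)$ and $(0,2)$, respectively, put
\begin{align*}
J_{ab}(f;v,w)&=\iint f(x,|x|\eta)\d S_b^+(w,|x|;\eta)\d\Phi_{P_a}(v;x),\\
J_{ab}(f;v,w)&=\iint f(|y|\theta,y)\d S_a^-(v,|y|;\theta)\d\Phi_{P_b}(w;y).
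\end{align*}

\begin{theorem}\label{thm:localG}
If $G$ is a transitive group, $P\in\cP^H$, and $f$ is a bounded Borel function with compact support in $(\Ro)^2$, then
\begin{equation}\label{eq:localG}
\omega_n\int_G\int f(x,\vartheta^{-1}x)\d\Phi_P(v+\vartheta w;x)\d\vartheta=\sum_{a,b}c_{ab}J_{ab}(f;v,w)
\end{equation}
for $v,w\in\Conv$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{le:w0} and \ref{le:w1}, both sides are integrals of $f$ with respect to signed Radon measures on $\{|x|=|y|>0\}$. It therefore suffices to take $f(r\theta,r\eta)=\chi(r)\varphi(\theta)\psi(\eta)$ with $\chi\in C_c((0,\infty))$ and $\varphi,\psi\in C(\sn)$. The inner integral on the left is then jointly continuous in $(\vartheta,v,w)$, so the left side is continuous in $(v,w)$.

\emph{Step 1: smooth functions.} As for convex bodies \cite{Wannerer}, we integrate over the stabilizer first. For fixed $\theta$ and continuous $\Xi$ on $G$,
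\begin{equation}\label{eq:haar}
\omega_n\int_G\Xi(\vartheta)\d\vartheta=\int_\sn\int_H\Xi(\vartheta_\theta\rho\vartheta_\eta^{-1})\d\rho\d\eta.
\end{equation}
For $\vartheta=\vartheta_\theta\rho\vartheta_\eta^{-1}$ we have $\vartheta^{-1}\theta=\eta$ and $P[v+\vartheta w](r\theta)=P(X+\rho Y\rho^{-1})$, where $X=\vartheta_\theta^{-1}r\Hess v(r\theta)\vartheta_\theta$ and $Y=\vartheta_\eta^{-1}r\Hess w(r\eta)\vartheta_\eta$. Thus \eqref{eq:cab} gives \eqref{eq:localG}.

\emph{Step 2: no common singular radius.} Suppose that no radius is singular for both $v$ and $w$. We claim that $J_{ab}(f;v_k,w)\to J_{ab}(f;v,w)$ whenever $v_k\to v$.

If both weights are at most $1$, the functions $r\mapsto\int\varphi\d S_a(v_k,r)$ are locally bounded in $L^2$ and converge as distributions. They therefore converge weakly in $L^2_{\mathrm{loc}}$, and they are integrated against a fixed $L^2$ function with compact support.

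For the weights $(2,0)$, we integrate a fixed bounded function with respect to $\Phi_{P_a}(v_k)$. By Lemma~\ref{le:w0}, it is continuous outside the countably many spheres whose radii are singular for $w$. These are null sets for $\MA(v+q;\cdot)$, so Lemma~\ref{le:port} applies.

For the weights $(0,2)$, the functions $r\mapsto\int\varphi\d S_a^-(v_k,r)$ are locally uniformly bounded and converge at every radius that is regular for $v$. The remaining spheres are null sets for $|\Phi_{P_b}(w)|$, so dominated convergence applies.

This proves the claim, and the same argument works in the second variable. By Step 1, we obtain \eqref{eq:localG} for arbitrary $v$ and smooth $w$, and then for all pairs without a common singular radius.

\emph{Step 3: the general case.} Let $w_\lambda(x)=w(\lambda x)/\lambda$. Then $\Phi_{P_b}(w_\lambda)$ is the image of $\Phi_{P_b}(w)$ under $y\mapsto y/\lambda$, and $S_b^\pm(w_\lambda,r)=S_b^\pm(w,\lambda r)$ for weight $0$. A radius $r$ is singular for $w_\lambda$ exactly if $\lambda r$ is singular for $w$. Hence Step 2 applies to $(v,w_\lambda)$ for all but countably many $\lambda$. Let $\lambda\to1^+$ through such values.

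Terms with both weights at most $1$ converge as in Step 2, where no assumption on the radii was used for them. For the weights $(2,0)$, we use that $S_b^+(w,\lambda|x|)\to S_b^+(w,|x|)$. For the weights $(0,2)$,
$$J_{ab}(f;v,w_\lambda)=\int\chi\Big(\frac{|y|}\lambda\Big)\psi\Big(\frac y{|y|}\Big)\int_\sn\varphi\d S_a^-\Big(v,\frac{|y|}\lambda\Big)\d\Phi_{P_b}(w;y),$$
and $S_a^-(v,|y|/\lambda)\to S_a^-(v,|y|)$. In both cases, dominated convergence gives the limit $J_{ab}(f;v,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We determine $\cP^H$. Write $X=\left(\begin{smallmatrix}A&b\\ b^{\top}&c\end{smallmatrix}\right)$. An element of $\cP_0^H$ is a symmetric function of the eigenvalues of $A$ that is affine in each of them. Hence $s_0,\dots,s_{n-1}$ form a basis of $\cP_0^H$. By the Schur complement formula, an element of $\cP_2^H$ equals $c\,Q(A-bb^\top/c)$ with $Q\in\cP_0^H$. Hence $m_1,\dots,m_n$ form a basis of $\cP_2^H$. An element of $\cP_1^H$ has the form $\langle b,\Xi(A)\rangle$ with an $H$-equivariant map $\Xi$. For diagonal $A$, the vector $\Xi(A)\in\R^{n-1}$ is fixed by all diagonal matrices in $H$. By our assumption on $G$ it vanishes, so $\cP_1^H=\{0\}$.

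On $\operatorname{diag}(a,\dots,a,c)$ we have $s_k=a^k$ and $m_k=\frac kna^{k-1}c$. These matrices therefore determine the coefficients in \eqref{eq:cab}, and the binomial theorem gives
$$\int_Hm_j(X+\rho Y\rho^{-1})\d\rho=\sum_{i=1}^j\binom jim_i(X)s_{j-i}(Y)+\sum_{i=0}^{j-1}\binom jis_i(X)m_{j-i}(Y).$$
All measures involved are non-negative. Theorem~\ref{thm:localG} and monotone convergence show that the integral over $x\ne o$ gives the last two sums in Theorem~\ref{thm:local}. The contribution of $x=o$ is the first sum, by \eqref{eq:atom}, \eqref{eq:classical}, and $\partial(v+\vartheta w)(o)=\partial v(o)+\vartheta\,\partial w(o)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:global}}

We begin by showing that the total masses of the area measures have bounded variation up to the origin.

\begin{lemma}\label{le:BV}
For $Q\in\cA$ there is a radial $G$-valuation $\Sigma_Q$ such that $\Sigma_Q(v;[0,r])=S_Q^+(v,r;\sn)$ for $v\in\Conv$ and $r>0$.
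\end{lemma}
\begin{proof}
Let $v$ be smooth and $r\le R$. We claim that
\begin{equation}\label{eq:claim}
\Big|\int_\sn\gamma_r^k\d\gamma_r\wedge F_r^*\zeta\Big|\le C\int_\sn\gamma_rE_0[v]\d\theta
\end{equation}
for every admissible $(n-2)$-form $\zeta$ and integer $k\ge0$, with $C$ also depending on $\zeta$ and $k$. By Stokes' theorem, the left side equals $\frac1{k+1}|\int\gamma_r^{k+1}F_r^*\mathrm d\zeta|$. Write $\mathrm d\zeta=\zeta_0+\sigma_n\wedge\zeta_1$ with admissible forms $\zeta_0,\zeta_1$ that do not contain $\sigma_n$. The form $F_r^*\zeta_0$ involves only minors of weight $0$. Its contribution satisfies the required bound, by \eqref{eq:CS} and $0\le\gamma_r\le2\ell$. The other contribution is $\int\gamma_r^{k+1}\d\gamma_r\wedge F_r^*\zeta_1$, where $\zeta_1$ vanishes or has lower degree in $\mathrm dy$ than $\zeta$. Induction on this degree proves \eqref{eq:claim}.

Now use \eqref{eq:stokes} with $\varphi=1$. Since $X$ is symmetric, every minor of weight $1$ can be written with $n$ as a row index. Hence $R_1\d\theta=F_r^*(\sigma_n\wedge\zeta)$ for a fixed admissible form $\zeta$. By \eqref{eq:claim} and \eqref{eq:CS},
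$$\big|r\,\partial_rS_Q^+(v,r;\sn)\big|\le C\int_\sn\big(\gamma_rE_0[v]+E_2[v]\big)\d\theta.$$
By Lemma~\ref{le:bounds}, the variation of $r\mapsto S_Q^+(v,r;\sn)$ on $(0,R)$ is at most $C$. By Lemma~\ref{le:w0}, the same holds for every $v\in\Conv$, and this function is bounded and right-continuous. This defines $\Sigma_Q(v)$, with total variation at most $C$ on $[0,R)$.

For $\alpha\in C_c^1([0,\infty))$ we have
$$\int\alpha\d\Sigma_Q(v)=-\int_0^\infty\alpha'(r)\,S_Q^+(v,r;\sn)\d r.$$
This is continuous in $v$ by Lemma~\ref{le:w0}, and the variation bound extends continuity to $\alpha\in C_c([0,\infty))$. Invariance and the valuation property are inherited from $\Phi_Q$.
\end{proof}

Next we construct $M_\mu$ and $D_k$. Put $\cV=\Val^G$. The valuations $V_n(\,\cdot+L)$ span a dense subspace of the continuous, translation invariant valuations \cite{Alesker01}, and $\cV$ has finite dimension. Hence $\cV$ is spanned by
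$$\mu_L=\int_GV_n(\,\cdot+\vartheta L)\d\vartheta,$$
where $L$ ranges over the bodies with smooth, positively curved boundary. In particular, each $\mu\in\cV$ extends uniquely to a polynomial on $C^\infty(\sn)$.

For $Q\in\cA$, we evaluate $Q(A_h(\theta))$ in the frame $\vartheta_\theta$. We use the linear maps $\Lambda\colon\cA\to\cA$, $\glob\colon\cA\to\cV$, and $\delta\colon\cV\to\cA$ given by
\begin{gather*}
\Lambda Q(A)=\frac{\mathrm d}{\mathrm dt}\Big|_{0}Q(A+tI),\qquad\glob Q(h)=\int_\sn Q(A_h)\d\theta,\\
\frac{\mathrm d}{\mathrm dt}\Big|_0\mu(h+t\varphi)=\int_\sn\varphi\,\delta\mu(A_h)\d\theta.
\end{gather*}
Here $\glob Q$ belongs to $\cV$ because it equals $K\mapsto\int\chi(|x|)\d\Phi_Q(h_K;x)$, with $\chi$ as in the proof of Lemma~\ref{le:w0}. The element $\delta\mu$ exists because $\delta\mu_L(A)=\int_G\det(A+A_{h_{\vartheta L}}(e_n))\d\vartheta$. It is unique because $A_h(e_n)$ can be any symmetric matrix.

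For smooth $v$, put
$$Z_Q(v,r)=\int_\sn\int_0^{\gamma_r}Q(A_{h_r}+tI)\d t\d\theta.$$
If $\mu=\sum_ic_i\mu_{L_i}$, let $M_\mu(v)$ be the image of $\sum_ic_i\int_G\MA(v+h_{\vartheta L_i};\cdot)\d\vartheta$ under $x\mapsto|x|$. This is a radial $G$-valuation. For smooth $v$, Lemma~\ref{le:ball} and \eqref{eq:polar} give
\begin{equation}\label{eq:MZ}
M_\mu(v;[0,r])=\mu(h_r)+Z_{\delta\mu}(v,r),\qquad\Sigma_Q(v;[0,r])=\glob Q(h_r)+Z_{\Lambda Q}(v,r).
\end{equation}
In particular, $M_\mu$ depends only on $\mu$. Now set
$$T=\Lambda-\delta\circ\glob\colon\cA\to\cA.$$
Choose a basis $N_k=TQ_k$, $1\le k\le p'$, of the image of $T$, and define $D_k=\Sigma_{Q_k}-M_{\glob Q_k}$. By \eqref{eq:MZ},
\begin{equation}\label{eq:DZ}
D_k(v;[0,r])=Z_{N_k}(v,r)
\end{equation}
for smooth $v$, and every $\Sigma_Q-M_{\glob Q}$ is a linear combination of the $D_k$.

Finally, we encode the kinematic formulas for convex bodies as products, following \cite{BF06,Wannerer}. Define $\mathbf A\colon\cA\to\cA\otimes\cA$ by
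$$\mathbf AQ(A,A')=\frac1{\omega_n}\int_HQ(A+\rho A'\rho^{-1})\d\rho.$$
By \eqref{eq:haar}, this is the local kinematic operator for the area measures $Q(A_{h_K})\d\theta$. The dual space $\cV^*$ is spanned by the evaluations $[h]$ at $h\in C^\infty(\sn)$. The products
$$[h][h']=\int_G[h+\vartheta h']\d\vartheta\quad\text{on }\cV^*,\qquad\sy\sy'=(\sy\otimes\sy')\circ\mathbf A\quad\text{on }\cA^*$$
are well defined, the first by \eqref{eq:classicalG}. They are commutative and associative by the invariance of Haar measure. Let $\iota\colon\cV^*\to\cA^*$ be the adjoint of $\glob$. Put $\st=\frac{\mathrm d}{\mathrm ds}\big|_0[s\,h_{B^n}]$ and $\tau=\iota\st$.

\begin{lemma}\label{le:alg}
For $\sx,\sx'\in\cV^*$ and $\sy\in\cA^*$,
$$\iota(\sx\sx')=\iota\sx\;\iota\sx',\qquad\delta^*(\sy\,\iota\sx)=(\delta^*\sy)\,\sx,\qquad\Lambda^*\sy=\tau\sy.$$
\end{lemma}
\begin{proof}
The functionals $\sy(Q)=\int\varphi\,Q(A_h)\d\theta$ with $\varphi,h\in C^\infty(\sn)$ span $\cA^*$. For these, \eqref{eq:haar} gives
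$$(\sy\,\iota[h'])(Q)=\int_G\int_\sn\varphi\,Q(A_{h+\vartheta h'})\d\theta\d\vartheta.$$
Taking $\varphi=1$ gives the first identity. Taking $Q=\delta\mu$ gives the second, since $\delta^*\sy=\frac{\mathrm d}{\mathrm ds}\big|_0[h+s\varphi]$. Taking $h'=s\,h_{B^n}$ and differentiating at $s=0$ gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The first statement in (a) follows by comparing coefficients for $L=tB^n$. The measure $\MA(h_K;\cdot)$ is the point mass $V_n(K)$ at $o$, and $S_Q^+(h_K,r;\sn)=\glob Q(K)$ for all $r>0$. This gives the rest of (a).

For (b), let $v,w$ be smooth and fix $r>0$. Let $(h,\gamma)$ and $(h',\gamma')$ be the associated pairs $(h_r,\gamma_r)$. Put $\sx=[h]$, $\sx'=[h']$, $\sz(Q)=Z_Q(v,r)$, and $\sz'(Q)=Z_Q(w,r)$. By \eqref{eq:haar},
$$\int_GZ_Q(v+\vartheta w,r)\d\vartheta=\int_\sn\int_\sn\int_0^{\gamma(\theta)+\gamma'(\eta)}\mathbf AQ\big(A_h(\theta)+tI,A_{h'}(\eta)\big)\d t\d\eta\d\theta.$$
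Split the inner integral at $t=\gamma'(\eta)$, and note that multiples of $I$ can be moved between the two arguments of $\mathbf AQ$. The two parts are the values at $Q$ of $(\iota\sx)\sz'$ and $\sz(\iota\sx'+\tau\sz')$. By \eqref{eq:MZ} and Lemma~\ref{le:alg}, the integral $\int_GM_\mu(v+\vartheta w;[0,r])\d\vartheta$ is therefore the value at $\mu$ of
$$\sx\sx'+\delta^*\big((\iota\sx)\sz'+\sz\,\iota\sx'+\tau\sz\sz'\big)=(\sx+\delta^*\sz)(\sx'+\delta^*\sz')+\Gamma(\sz,\sz'),$$
where
\begin{equation}\label{eq:Gamma}
\Gamma(\sz,\sz')=\delta^*(\tau\sz\sz')-(\delta^*\sz)(\delta^*\sz')=\delta^*(\sz\,T^*\sz').
\end{equation}
The product on the right takes the value $\sum a^\mu_{kl}M_{\mu_k}(v;[0,r])M_{\mu_l}(w;[0,r])$ at $\mu$.

The first expression in \eqref{eq:Gamma} shows that $\Gamma$ is a symmetric bilinear map on $\cA^*$. The second shows that it vanishes if $\sz'$ annihilates the image of $T$. Consequently $\Gamma(\sz,\sz')(\mu)=\sum d^\mu_{kl}\,\sz(N_k)\sz'(N_l)$, with constants determined by
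\begin{equation}\label{eq:d}
\sum_{k,l=1}^{p'}d^\mu_{kl}\,N_k\otimes N_l=(\mathrm{id}\otimes T)\,\mathbf A(\delta\mu).
\end{equation}

By \eqref{eq:DZ}, this proves \eqref{eq:global} for smooth $v,w$ and $\alpha=\mathbf 1_{[0,r]}$. Both sides are integrals of $\alpha$ with respect to signed Radon measures, so \eqref{eq:global} holds for smooth $v,w$ and all $\alpha$. For $\alpha\in C_c([0,\infty))$, the kernel $\alpha(\max\{s,t\})$ is continuous with compact support. As the total variations are locally bounded along convergent sequences, both sides are then continuous in $(v,w)$. Hence the two measures agree for all $v,w$, which is (b).

For (c), write $\mathbf AQ=\sum_iQ_i'\otimes Q_i''$. For smooth $v,w$, equation \eqref{eq:haar} gives
$$\int_G\Sigma_Q(v+\vartheta w;[0,r])\d\vartheta=\sum_i\Sigma_{Q_i'}(v;[0,r])\,\Sigma_{Q_i''}(w;[0,r]).$$
As above, this yields a formula for $\Sigma_Q$ with kernel $\alpha(\max\{s,t\})$, valid for all $v,w$. Since the $\Sigma_Q$ and $M_\mu$ span the same space as the $D_k$ and $M_\mu$, statement (c) follows.
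\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of (a)]
The argument goes back to Alesker \cite{Alesker00}. Assume that there is such a finite sum, and insert support functions. Then the maps $K\mapsto V_n(K+L)$, where $L$ is $G$-invariant, lie in a space of finite dimension. So do the maps $K\mapsto\int\varphi\d S_{n-1}(K,\cdot)$ for $G$-invariant $\varphi\in C^\infty(\sn)$, because $\varphi$ is a difference of $G$-invariant support functions. By Minkowski's existence theorem, such a map vanishes only if $\varphi$ is linear. Hence the $G$-invariant smooth functions form a space of finite dimension. However, if $G$ has two orbits, there is a non-constant $G$-invariant smooth function. Its powers are linearly independent, since $\sn$ is connected. This is a contradiction.
\end{proof}

For (b) we compare two versions of the Hodge--Riemann relations. The algebras $\cV^*$ and $\cA^*$ are graded by the degree of homogeneity.

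The linear map $[h_L]\mapsto\mu_L$ from $\cV^*$ to $\cV$ is onto and hence bijective. It sends degree $k$ to degree $n-k$, and it sends our product to the Bernig--Fu convolution \cite{BF06}. The Hodge--Riemann relations of Kotrbat\'y and Wannerer \cite{KW} (see also \cite{BKW}) therefore state that, for $\sx\in\cV^*$ of degree $k\le n/2$,
\begin{equation}\label{eq:HR1}
\sx\ne0,\quad\sx\,\st^{n-2k+1}=0\qquad\Longrightarrow\qquad(-1)^k(\sx^2\,\st^{n-2k})(V_n)>0.
\end{equation}

Next, let $\Omega_A=\frac{\mathrm i}2\sum A_{ab}\,\mathrm dz_a\wedge\mathrm d\bar z_b$ on $\mathbb C^{n-1}$. The coefficients of $\exp\Omega_A$ are non-zero multiples of the minors of $A$. Sending the functional $Q\mapsto\omega_nQ(A)$ to $\int_H\exp\Omega_{\rho A\rho^{-1}}\d\rho$ therefore embeds $\cA^*$ as an algebra of real forms. Elements of degree $l$ become $(l,l)$-forms, $\tau$ becomes the K\"ahler form, and $\sy(\det)$ is the coefficient of the volume form. The Hodge--Riemann relations of linear algebra (see \cite{Timorin}) give, for $\sy\in\cA^*$ of degree $k-1$ with $1\le k\le n/2$,
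\begin{equation}\label{eq:HR2}
\sy\,\tau^{n-2k+2}=0\qquad\Longrightarrow\qquad(-1)^{k-1}(\sy^2\tau^{n-2k+1})(\det)\ge0.
\end{equation}

\begin{proof}[Proof of (b)]
We first show that $T\ne0$. Let $k$ be the least degree in which $\cV$ has dimension greater than $1$. Degrees $i$ and $n-i$ have the same dimension, so $1\le k\le n/2$ and degree $n-k+1$ has dimension $1$. Hence there is $\sx\ne0$ of degree $k$ with $\sx\,\st^{n-2k+1}=0$. By Euler's identity, $\delta$ is injective in degree $k$. Thus $\sx=\delta^*\sy$ for some $\sy$ of degree $k-1$.

Suppose that $T=0$. Then $\iota\sx=\tau\sy$, and so $\sy\tau^{n-2k+2}=\iota(\sx\,\st^{n-2k+1})=0$. By Lemma~\ref{le:alg} and $\delta V_n=\det$,
$$(\sx^2\,\st^{n-2k})(V_n)=\big(\sy\,\iota(\sx\,\st^{n-2k})\big)(\det)=(\sy^2\tau^{n-2k+1})(\det).$$
This contradicts \eqref{eq:HR1} and \eqref{eq:HR2}. Hence $T\neq0$.

By Lemma~\ref{le:span} in dimension $n-1$, the polynomials $(\mathbf A\det)(A,\cdot)$ span $\cA$. The pairing $(\sy\sy')(\det)$ is therefore non-degenerate. Consequently, the bilinear form $\Gamma(\sz,\sz')(V_n)=(\sz\,T^*\sz')(\det)$ on $\cA^*$ is not zero.

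Next, the functionals $Q\mapsto Z_Q(v,1)$ with smooth $v$ span $\cA^*$. Indeed, suppose that they all annihilate $Q$. Any pair of smooth functions on $\sn$ is the pair $(h_1,\gamma_1)$ of some $u\in C_c^\infty(\Rn)$. The function $u+cq$ is convex for large $c$, and $Z_Q(u+cq,1)$ is a polynomial in $c$. Hence $\int_\sn\int_0^\gamma Q(A_h+tI)\d t\d\theta=0$ for all smooth $h$ and $\gamma$. The term linear in $\gamma$ gives $Q=0$.

It follows that the second sum in \eqref{eq:global} is non-zero for $\mu=V_n$, $\alpha=\mathbf 1_{[0,1]}$, and suitable $v,w$. On the other hand, inserting support functions shows that a formula without this sum must have the constants $a_{kl}^{V_n}$. Thus no such formula exists.
\end{proof}

\section{Further Formulas}\label{se:further}

Let $G=\SO(n)$. Then $\cA$ is spanned by the $s_k$, and we have $\glob s_k=nU_k$ and $\delta(nU_k)=ks_{k-1}=\Lambda s_k$. Thus $T=0$ and $p'=0$. By \eqref{eq:MZ},
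\begin{equation}\label{eq:mass}
S_k^+(v,r;\sn)=n\,\MA_k(v;\{|x|\le r\}),\qquad S_k^-(v,r;\sn)=n\,\MA_k(v;\{|x|<r\}).
\end{equation}
For $f(x,y)=\alpha(|x|)$, the three terms in Theorem~\ref{thm:local} are therefore the contributions of $\{x=y=o\}$, $\{x\neq o,\ |y|\le|x|\}$, and $\{|x|<|y|\}$ to the right side of Theorem~\ref{thm:HMU}.

The first moments satisfy
\begin{equation}\label{eq:moment}
r\int_\sn\theta\d S_k^-(v,r;\theta)=n\int_{\{|x|<r\}}x\d\MA_k(v;x).
\end{equation}
For $k=0$ both sides vanish. For $k\ge1$ we may assume, by Lemma~\ref{le:w0}, that $v$ is smooth. Let $C$ be the mixed cofactor matrix defined by $\tr(CY)=n\det(\Hess v[k],\Hess h_{B^n}[n-1-k],Y)$. It is divergence free on $\Ro$, it is $O(|x|^{k+1-n})$ near $o$, and $r^{n-1}\langle C\theta,\theta\rangle=s_k[v]$. For linear $l$, the field $C\nabla l$ thus has zero flux through $r\sn$. The divergence theorem for $C(l\nabla h_{B^n}-h_{B^n}\nabla l)$ now gives \eqref{eq:moment}. By \eqref{eq:mass} and \eqref{eq:moment}, applying Theorem~\ref{thm:local} to the coordinates of $f(x,y)=\alpha(|x|)x$ yields Mouamine's formula \cite{Mouamine}.

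\medskip

We close with $G=\oU(2)$ acting on $\mathbb C^2=\R^4$. Here $H$ fixes the tangent direction $\mathrm i\theta$ and rotates its orthogonal complement in $\theta^\perp$. A basis of $\cA$ consists of $s_0,\dots,s_3$ and
$$N(A)=\langle A\,\mathrm i\theta,\mathrm i\theta\rangle-\tfrac13\tr A,\qquad Q(A)=N(\operatorname{cof}A).$$
We have $\Lambda N=0$ and $\Lambda Q=-N$. The functional $\glob N$ is linear and $G$-invariant, and it vanishes on constants. Hence it is zero, and $TN=0$.

The element $\delta\glob Q$ is a combination of $N$ and $s_1$. Since $\glob Q(1)=0$, Euler's identity gives $\delta\glob Q=cN$, where
$$2\int_{\mathbb S^3}Q(A_h)\d\theta=c\int_{\mathbb S^3}hN(A_h)\d\theta$$
for all $h$. Take $h=|z_1|^2-|z_2|^2$, whose square has mean $1/3$. Then $A_h$ has the eigenvalues $2-h$, $-2-h$, and $-3h$. Its entry in direction $\mathrm i\theta$ is $h$, and its complementary $2\times2$ block is $-3hI$. Thus $N(A_h)=\frac83h$ and $Q(A_h)=\frac{20}3h^2+\frac43$. This gives $c=8$ and $TQ=-9N$.

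The part of $\mathbf A\det$ of bidegree $(1,2)$ is $\frac1{2\pi^2}\big(3\,s_1\otimes s_2+\frac32N\otimes Q\big)$. By \eqref{eq:d}, we have $p'=1$, and the correction term in \eqref{eq:global} for the Monge--Amp\`ere measure is
$$-\frac{27}{4\pi^2}\iint\alpha(\max\{s,t\})\d D(v;s)\d D(w;t),$$
where $D(v;[0,r])=\int_{\mathbb S^3}\gamma_r(\theta)\,N[v](r\theta)\d\theta$ for smooth $v$.

\end{document}
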